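\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ala}[1]{\widehat{\mathfrak{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sl}{\mathscr{S}}
\newcommand{\qmul}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}

\title{Tight cylindric partitions with any number of rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanade and Russell found multisums that count $2$-rowed tight cylindric partitions by weight and largest part, and asked about three or more rows. We answer this for every rank $r$, level and profile. The tight cylindric partitions with parts at most $N$ are generated by a single manifestly positive sum of $q^r$-multinomial coefficients with an explicit quadratic exponent. The formula has an $r$-variable refinement, and it yields a sum-to-product identity for each standard $\ala{sl}_r$ module. The proof counts chains of lattices in two ways.
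\end{abstract}
\maketitle

\section{Overview}

Let $T_c(z,q)$ count the tight cylindric partitions of profile $c=(c_1,\dots,c_r)$, with $z$ marking the largest part and $q$ the weight. The series $T_c(1,q)$ is a principally specialized character of $\ala{sl}_r$ at level $\ell=c_1+\cdots+c_r$, and hence a product \cite{FW}. The dependence on $z$ is much less well understood. Write
\begin{equation}\label{eq:TP}
T_c(z,q)=(1-z)\sum_{N\ge0}P_{N,c}(q)z^N,
\end{equation}
so that $P_{N,c}(q)$ counts the partitions with parts at most $N$. Kanade and Russell \cite{KR} gave closed forms for $r=2$. By the $q$-binomial theorem, their result is equivalent to
\begin{equation}\label{eq:KR}
P_{N,(\ell-b,b)}(q)=\sum_{N\ge N_1\ge\cdots\ge N_\ell\ge0}
\frac{q^{\sum_{i=1}^\ell\binom{N_i+1}{2}-\sum_{i=1}^bN_{2i}}\,(q)_N}{(q)_{N-N_1}(q)_{N_1-N_2}\cdots(q)_{N_\ell}}
\end{equation}
for $0\le b\le\ell/2$. They also treated level $1$, and left the other cases with $r\ge3$ as a question.

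Several partial results are available. Kur\c{s}ung\"oz and \"Omr\"uuzun Seyrek \cite[Thm.\ 9 and its proof]{KOS} showed that $P_{N,c}(q)/(q^r;q^r)_N$ counts \emph{all} cylindric partitions with parts at most $N$. Formulas for the latter therefore transfer to the tight case, although positivity is generally lost in the process. These formulas include the alternating determinantal sums of Gessel and Krattenthaler \cite{GK}, the $3$-rowed multisums of Chern, Nguyen, Tran and Wakhare \cite{CNTW}, and the multisums of Huang, Lau and Ono \cite{HLO} for balanced profiles with $\gcd(r,\ell)=1$. Hughes \cite{Hug} studied the terms of highest degree in $P_{N,c}$. Dombos, Dousse and Jang \cite{DDJ} gave a bijection from tight cylindric partitions to grounded partitions that takes the largest part to the number of parts.

The polynomials $P_{N,c}$ are also specialized one-dimensional configuration sums, and the closest earlier formulas come from that side. For $r=2$, Foda, Misra and Okado \cite[Thm.\ 3]{FMO} expressed such sums through $q$-multinomial coefficients. For the profile $(\ell,0,\dots,0)$ one meets modified Hall--Littlewood polynomials. These have positive multisums and count chains of subgroups \cite{HKKOTY,Kir}, and related character formulas arise from arc spaces of Veronese varieties \cite{DFMM}.

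Here we place no restriction on the rank, level or profile. Our results are as follows.
\begin{enumerate}
\item We prove that
\[
T_c(z,q)=(1-z)\sum_{m}z^{|m|}q^{Q_c(m)}\frac{(q^r;q^r)_{|m|}}{\prod_d(q^r;q^r)_{m_d}},
\]
where $m$ is a vector of $\binom{r+\ell-1}{\ell}$ nonnegative integers and $Q_c$ is an explicit quadratic polynomial. We also refine the weight to $r$ variables (Theorem \ref{thm:main}).
\item Letting $N\to\infty$ gives an identity between one multisum and a product, for every profile (Theorem \ref{thm:limit}).
\item The base has to differ from that of \eqref{eq:KR}: when $r$ is not a power of $2$, no profile admits a multinomial formula in base $q$ (Proposition \ref{prop:base}).
\end{enumerate}

We count certain chains of lattices over $\FF_p[[u]]$, first by induction on their rank and then by cutting them into affine spaces. The first count uses the averaging idea of Siegel's mean value theorem \cite{Sie}. The second borrows ideas from the pavings of Springer fibers \cite{Shi,GKM} and of spanning configurations \cite{PR}. No results from these papers are needed.

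\section{Basic definitions}

Fix $r\ge2$ and $\ell\ge1$. A \emph{profile} is a vector $c\in\ZZ_{\ge0}^r$ with sum $\ell$. Row indices are read modulo $r$. We write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$, $(q)_n=(q;q)_n$ and $x_+=\max(x,0)$. The sum of the entries of a vector $m$ is $|m|$, and for $|m|=N$ we put
\[
\qmul{N}{m}_t=\frac{(t;t)_N}{\prod_i(t;t)_{m_i}}.
\]

\begin{defi}
A \emph{cylindric partition} of profile $c$ is a tuple $\pi=(\pi^{(1)},\dots,\pi^{(r)})$ of partitions with $\pi^{(a-1)}_j\ge\pi^{(a)}_{j+c_a}$ for all $a$ and all $j\ge1$. It is \emph{tight} if no positive integer is a part of all $r$ rows. We denote by $C_c(z,q)$ the sum of $z^{\max(\pi)}q^{\wt(\pi)}$ over all cylindric partitions of profile $c$, where $\wt(\pi)$ is the sum of the parts. The same sum over the tight ones is $T_c(z,q)$.
\end{defi}

The following product formula is used only in Section \ref{sec:limit}.

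\begin{thm}[{\cite[Eq.\ (33)]{FW}, in the form given in \cite[Sec.\ 2]{KR}}]\label{thm:prod}
With $M=r+\ell$ and $\theta(a;q)=(a;q)_\infty(q/a;q)_\infty$,
\[
T_c(1,q)=\frac{(q^r;q^r)_\infty(q^M;q^M)_\infty^{r-1}}{(q)_\infty^r}\prod_{1\le i<j\le r}\theta(q^{j-i+c_i+\cdots+c_{j-1}};q^M).
\]
\end{thm}

Our summation variables are indexed by the tight partitions whose parts all equal $1$. We record these by their row lengths.

\begin{defi}
A \emph{slice} of profile $c$ is a vector $d\in\ZZ_{\ge0}^r$ such that
\[
c_a(d):=c_a+d_{a-1}-d_a\ge0\qquad\text{for all }a.
\]
Let $\Sl_c$ be the set of slices having at least one zero entry.
\end{defi}

The map $d\mapsto c(d)=(c_1(d),\dots,c_r(d))$ is a bijection from $\Sl_c$ to the set of all profiles. Hence $|\Sl_c|=\binom{r+\ell-1}{\ell}$.

\begin{defi}\label{def:A}
Order the pairs $(h,a)$ with $h\ge1$ and $1\le a\le r$ as
\[
(1,1),\dots,(1,r),(2,1),\dots,(2,r),(3,1),\dots.
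\]
The \emph{word} of a slice $d$ is the binary sequence with a $1$ in position $(h,a)$ exactly when $d_a\ge h$. Write $d\prec d'$ if the word of $d$ is lexicographically smaller than that of $d'$. For $d\prec d'$ in $\Sl_c$, set
\[
A(d,d')=1+\sum_{a=1}^r\Big(\min\big(c_a(d'),(d_a-d'_a)_+\big)+\min\big(c_a(d),(d'_a-d_a-1)_+\big)\Big).
\]
Extend $A$ to a symmetric matrix with zero diagonal. For $m\in\ZZ^{\Sl_c}$, put
\[
A[m]=\sum_{d\prec d'}A(d,d')m_dm_{d'},\qquad
Q_c(m)=(r-1)\ell\binom{|m|}{2}+\sum_{d}|d|\,m_d-rA[m].
\]
\end{defi}

\begin{ex}\label{ex:110}
For $c=(1,1,0)$, the set $\Sl_c$ is $000\prec010\prec011\prec100\prec110\prec120$, and
\[
A=\begin{pmatrix}
0&1&1&1&1&2\\ 1&0&1&2&1&1\\ 1&1&0&2&2&2\\ 1&2&2&0&1&2\\ 1&1&2&1&0&1\\ 2&1&2&2&1&0
\end{pmatrix}.
\]
\end{ex}

Finally, we refine the weight. Take variables $y_1,\dots,y_r$, indexed modulo $r$, and set
\[
t=y_1y_2\cdots y_r.
\]
We identify vectors $d\in\ZZ^r$ with $r$-periodic functions on $\ZZ$, and write $y^d=y_1^{d_1}\cdots y_r^{d_r}$.

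\begin{defi}
Let
\[
P_{N,c}(y)=\sum_\pi\ \prod_{a=1}^r\ \prod_{j\ge1}\ \prod_{h=1}^{\pi^{(a)}_j}y_{a+N-h},
\]
where $\pi$ runs over the tight cylindric partitions of profile $c$ with parts at most $N$. Setting every $y_a=q$ gives $P_{N,c}(q)$.
\end{defi}

\section{Functional equations}

\subsection{Removing the largest parts}

A \emph{path} is a weakly increasing function $f:\ZZ\to\ZZ$ with $f(a+r)=f(a)+\ell$. Its profile has entries $f(a)-f(a-1)$. Put $(\sigma f)(a)=f(a-1)$. For a path $\gamma$ of profile $c$, write $P_N(\gamma)=P_{N,c}(y)$, and let $B(\gamma)$ be the set of paths $f$ with $\max(f-\gamma)=0$. Then $B(\gamma)=\{\gamma-d:d\in\Sl_c\}$, and $\gamma-d$ has profile $c(d)$.

The following is a colored form of the usual decomposition into slices; compare \cite{KOS} and \cite[Sec.\ 3.2]{KR}.

\begin{prop}\label{prop:rec}
We have $P_0(\gamma)=1$ and, for $N\ge1$,
\begin{equation}\label{eq:rec}
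P_N(\gamma)=\sum_{f\in B(\gamma)}y^{\sum_{k=0}^{N-1}\sigma^k(\gamma-f)}\,P_{N-1}(\sigma f).
\end{equation}
\end{prop}

\begin{proof}
Let $d_a$ be the number of parts equal to $N$ in row $a$. The cylindric inequalities make $d$ a slice, and tightness gives $d\in\Sl_c$. These parts have weight
\[
\prod_a(y_ay_{a+1}\cdots y_{a+N-1})^{d_a}=y^{\sum_{k=0}^{N-1}\sigma^kd}.
\]
Deleting them leaves an arbitrary tight partition of profile $c(d)$ with parts at most $N-1$. Renumber its row $a$ as row $a+1$. Its profile becomes that of $\sigma(\gamma-d)$, and its weight is the one used in $P_{N-1}$.
\end{proof}

\subsection{The same equation for chains of lattices}\label{sec:lattices}

Let $p$ be a prime, $\OO=\FF_p[[u]]$ and $F=\FF_p((u))$. Whenever lattices are being counted, the $y_a$ are positive real numbers with
\[
t=y_1\cdots y_r=1/p.
\]
A \emph{lattice} is a free $\OO$-submodule of rank $N$ in $F^N$. Let $e_1,\dots,e_N$ be the standard basis, and let $\vol$ be the Haar measure with $\vol\OO^N=1$. Define the integer $\deg L$ by $\vol L=t^{\deg L}$.

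A \emph{chain} is a sequence $L=(L_a)_{a\in\ZZ}$ of lattices with $L_a\subseteq L_{a-1}$ and $L_{a+r}=u^\ell L_a$. We write $\deg L$ for the function $a\mapsto\deg L_a$. For a path $\gamma$, the lattice $u^{-\gamma(a)}L_a$ depends only on $a$ modulo $r$. Define
\[
K_\gamma(L)=\bigcap_{a=1}^ru^{-\gamma(a)}L_a
\]
and
\begin{equation}\label{eq:w}
w_\gamma(L)=\prod_{a=1}^ry_a^{\dim_{\FF_p}(u^{-\gamma(a)}L_a/K_\gamma(L))}=y^{N\gamma-\deg L}\vol K_\gamma(L).
\end{equation}
Let $Y_N(\gamma)$ be the sum of $w_\gamma(L)$ over the finitely many chains with $L_0=\OO^N$. We also need the monomial
\begin{equation}\label{eq:kappa}
\kappa_N(\gamma)=t^{\ell\binom N2}y^{\sum_{k=0}^{N-1}(\sigma^k\gamma-\gamma)}
=\prod_{a=1}^r\prod_{k=1}^{N-1}y_a^{k\ell-(c_a+c_{a-1}+\cdots+c_{a-k+1})}.
\end{equation}

\begin{prop}\label{prop:lattice}
For all $N\ge0$ and all paths $\gamma$, we have $P_N(\gamma)=\kappa_N(\gamma)Y_N(\gamma)$.
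\end{prop}

\begin{proof}
Both sides are $1$ when $N=0$. For $N\ge1$ we shall prove
\begin{equation}\label{eq:Yrec}
Y_N(\gamma)=t^{-\ell(N-1)}\sum_{f\in B(\gamma)}y^{N\gamma-f-(N-1)\sigma f}\,Y_{N-1}(\sigma f).
\end{equation}
This suffices, because \eqref{eq:kappa} gives
\[
\kappa_N(\gamma)\,t^{-\ell(N-1)}y^{N\gamma-f-(N-1)\sigma f}=y^{\sum_{k=0}^{N-1}\sigma^k(\gamma-f)}\kappa_{N-1}(\sigma f),
\]
so that $\kappa_NY_N$ satisfies \eqref{eq:rec}.

\emph{Step 1: averaging.} Given a chain with $L_0=\OO^N$, define a path $g$ with $g(0)=0$ by
\[
L_a\cap Fe_N=u^{g(a)}\OO e_N.
\]
Put $k=\max(g-\gamma)$ and $f=g-k$. The map $g\mapsto f$ is a bijection from the paths with $g(0)=0$ onto $B(\gamma)$. Moreover, $u^se_N\in K_\gamma(L)$ if and only if $s\ge k$.

In \eqref{eq:w}, write $\vol K_\gamma(L)$ as the integral over $v\in F^N$ of the indicator of $v\in K_\gamma(L)$. The group $\GL_N(\OO)$ permutes our chains and preserves $\deg L$. It acts transitively on the shell $u^s\OO^N\setminus u^{s+1}\OO^N$, which has volume $(1-t^N)t^{Ns}$. After summing over $L$, we may therefore replace every $v$ in this shell by $u^se_N$. Since $\sum_{s\ge k}(1-t^N)t^{Ns}=t^{Nk}$, we obtain
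\begin{equation}\label{eq:avg}
Y_N(\gamma)=\sum_{L:\,L_0=\OO^N}y^{N\gamma-\deg L}\,t^{Nk}.
\end{equation}

\emph{Step 2: counting extensions.} Let $L'$ be the projection of $L$ to the first $N-1$ coordinates. It is a chain with $L'_0=\OO^{N-1}$, and $\deg L=g+\deg L'$. We count the chains $L$ with prescribed $g$ and $L'$.

For a lattice $E\subset F^{N-1}$, let $E^*=\{\phi\in F^{N-1}:\phi\cdot E\subseteq\OO\}$. Duality inverts volumes and exchanges sums with intersections. As $L'_a$ is free, the candidates for $L_a$ are the lattices
\[
\{(v,x):v\in L'_a,\ x\in\phi_a\cdot v+u^{g(a)}\OO\},\qquad\phi_a\in F^{N-1},
\]
and $\phi_a$ is unique modulo $D_a=u^{g(a)}(L'_a)^*$. The prescribed lattices $L_0$ and $L_r$ are given by $\phi_0=\phi_r=0$. The inclusion $L_a\subseteq L_{a-1}$ is equivalent to
\[
\phi_a-\phi_{a-1}\in E_a:=u^{g(a-1)}(L'_a)^*.
\]
Pass from $(\phi_1,\dots,\phi_{r-1})$ to the successive differences, which preserves volume. The admissible tuples then form the kernel of the surjection
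\[
E_1\times\cdots\times E_{r-1}\longrightarrow(E_1+\cdots+E_r)/E_r
\]
given by addition. So the number of chains $L$ is
\[
\frac{\prod_{a=1}^r\vol E_a}{\prod_{a=1}^{r-1}\vol D_a}\cdot\frac1{\vol(E_1+\cdots+E_r)}.
\]
The first factor cancels down to $\vol\big((L'_r)^*\big)=t^{-\ell(N-1)}$. The second equals
\[
\vol\bigcap_{a=1}^rE_a^*=\vol\bigcap_{a=1}^ru^{-g(a-1)}L'_a=t^{-(N-1)k}\vol K_{\sigma f}(L').
\]

\emph{Step 3: summing.} Substitute this count and $\deg L=f+k+\deg L'$ into \eqref{eq:avg}. The powers of $t^k$ cancel, leaving
\[
Y_N(\gamma)=t^{-\ell(N-1)}\sum_{f\in B(\gamma)}\sum_{L'}y^{N\gamma-f-\deg L'}\vol K_{\sigma f}(L').
\]
By \eqref{eq:w}, this is \eqref{eq:Yrec}.
\end{proof}

\section{Bivariate generating functions: $r$ rows, all levels}

This section proves our main result.

\begin{thm}\label{thm:main}
Let $c$ be any profile of rank $r\ge2$ and level $\ell\ge1$. For all $N\ge0$,
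\begin{equation}\label{eq:main}
P_{N,c}(q)=\sum_{\substack{m\in\ZZ_{\ge0}^{\Sl_c}\\|m|=N}}q^{Q_c(m)}\qmul{N}{m}_{q^r}.
\end{equation}
More generally, with $\kappa_N$ the monomial \eqref{eq:kappa} and $t=y_1\cdots y_r$,
\begin{equation}\label{eq:color}
P_{N,c}(y)=\kappa_N\sum_{\substack{m\in\ZZ_{\ge0}^{\Sl_c}\\|m|=N}}y^{\sum_dm_dd}\;t^{-A[m]}\qmul{N}{m}_t.
\end{equation}
\end{thm}

By \cite[Thm.\ 1.21]{DDJ}, formula \eqref{eq:main} also enumerates the corresponding grounded partitions with at most $N$ nonzero parts.

\begin{cor}\label{cor:bivar}
For every profile $c$,
\begin{align*}
T_c(z,q)&=(1-z)\sum_{m\in\ZZ_{\ge0}^{\Sl_c}}z^{|m|}q^{Q_c(m)}\qmul{|m|}{m}_{q^r}\\
&=1+\sum_{0\ne d\in\Sl_c}\ \sum_{m\in\ZZ_{\ge0}^{\Sl_{c(d)}}}(zq^{|d|})^{|m|+1}q^{Q_{c(d)}(m)}\qmul{|m|}{m}_{q^r},\\
C_c(z,q)&=(1-z)\sum_{m\in\ZZ_{\ge0}^{\Sl_c}}\frac{z^{|m|}q^{Q_c(m)}}{\prod_d(q^r;q^r)_{m_d}}.
\end{align*}
\end{cor}

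\begin{proof}
The first line is \eqref{eq:TP} combined with \eqref{eq:main}. For the second, which has no signs at all, note that in the proof of Proposition \ref{prop:rec} the largest part equals $N$ exactly when $d\ne0$. The third follows from the result of \cite{KOS} quoted in the overview.
\end{proof}

\begin{ex}
For the profile of Example \ref{ex:110} and $N=2$, the right side of \eqref{eq:main} is
\[
q^4(1+2q^2+2q^4+q^6)+(1+q^3)(1+2q+4q^2+3q^3+3q^4+q^5+q^6).
\]
This equals $(1+q^2+q^4)(1+2q+3q^2+2q^3+2q^4+q^5+q^6)$, the value given by \eqref{eq:rec}.
\end{ex}

\begin{ex}
For $c=(\ell-b,b)$, index the slices by $j=c_2(d)\in\{0,\dots,\ell\}$. Then $|d|=|j-b|$ and $A(i,j)=|i-j|$. Thus \eqref{eq:KR} has the companion
\[
P_{N,(\ell-b,b)}(q)=\sum_{m_0+\cdots+m_\ell=N}q^{\ell\binom N2+\sum_j|j-b|m_j-2\sum_{i<j}(j-i)m_im_j}\qmul{N}{m}_{q^2}.
\]
This is again an $\ell$-fold sum, of the kind found in \cite{FMO}. It does not agree with \eqref{eq:KR} term by term.
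\end{ex}

\subsection{Preliminaries}

Keep the setting of Section \ref{sec:lattices}, and fix a path $\gamma$ of profile $c$. Let $\widetilde X$ be the set of tuples $M=(M_a)_{a\in\ZZ/r\ZZ}$ of lattices with
\[
M_a\supseteq\OO^N\quad\text{and}\quad u^{c_a}M_a\subseteq M_{a-1}\qquad\text{for all }a.
\]
Let $X\subseteq\widetilde X$ consist of the tuples with $\bigcap_aM_a=\OO^N$.

\begin{lem}\label{lem:renorm}
We have $\displaystyle Y_N(\gamma)=\sum_{M\in X}\prod_{a=1}^ry_a^{\dim M_a/\OO^N}$.
\end{lem}

\begin{proof}
With $M_a=u^{-\gamma(a)}L_a$, the right side is the sum of $w_\gamma(L)$ over the chains with $K_\gamma(L)=\OO^N$. The weight $w_\gamma$ is invariant under $G=\GL_N(F)$, so we may compare the two sums one orbit at a time.

Fix a chain $L$. Let $H$, $G_0$ and $G_1$ be the stabilizers in $G$ of $L$, $L_0$ and $K_\gamma(L)$. They are compact and open, and $H\subseteq G_0\cap G_1$. The orbit of $L$ contains $[G_0:H]$ chains whose zeroth lattice is $\OO^N$, and $[G_1:H]$ chains with $K_\gamma=\OO^N$. The groups $G_0$ and $G_1$ are conjugate and $G$ is unimodular. Hence they have the same Haar measure, and the two indices agree.
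\end{proof}

Order the monomials $u^se_i$ by the integer $Ns+i$. The \emph{leading monomial} of a nonzero vector in $F^N$ is the smallest monomial occurring in it. For $M\in\widetilde X$, the leading monomials of the vectors in $M_a$ form a set
\[
\{u^se_i:\ 1\le i\le N,\ s\ge-d^i_a\},\qquad d^i_a\ge0.
\]
The inclusions $u^{c_a}M_a\subseteq M_{a-1}$ show that each $d^i=(d^i_1,\dots,d^i_r)$ is a slice. We call $(d^1,\dots,d^N)$ the \emph{initial data} of $M$. Note that
\begin{equation}\label{eq:dim}
\dim M_a/\OO^N=d^1_a+\cdots+d^N_a.
\end{equation}

\begin{lem}\label{lem:cell}
Let $d^1,\dots,d^N\in\Sl_c$. Put $\chi_{ij}=1$ if $j\le i$, and $\chi_{ij}=0$ otherwise. The number of $M\in\widetilde X$ with initial data $(d^1,\dots,d^N)$ is $p^D$, where
\[
D=\sum_{i,j=1}^N\sum_{a=1}^r\min\big(c_a(d^j),\,(d^i_a-d^j_a-\chi_{ij})_+\big).
\]
\end{lem}

\begin{proof}
By reduction to echelon form, a lattice $M_a$ with the required leading monomials has a unique $\OO$-basis of the shape
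\[
v_{a,i}=u^{-d^i_a}\Big(e_i+\sum_{j,k}x_a(i,j,k)\,u^ke_j\Big),\qquad1\le i\le N,
\]
where $x_a(i,j,k)\in\FF_p$ and the sum is over
\begin{equation}\label{eq:vars}
\chi_{ij}\le k<d^i_a-d^j_a.
\end{equation}
Conversely, every choice of these variables gives a lattice with the required leading monomials, because the vectors $u^sv_{a,i}$ have distinct leading monomials. This lattice contains $\OO^N$, since all $d^i_a\ge0$. Give $x_a(i,j,k)$ the \emph{height} $Nk+j-i$, which is positive.

It remains to impose the conditions $u^{c_a}v_{a,i}\in M_{a-1}$. Reading absent variables as $0$, we have
\[
u^{c_a}v_{a,i}-u^{c_a(d^i)}v_{a-1,i}=u^{c_a-d^i_a}\sum_{j,k}\big(x_a(i,j,k)-x_{a-1}(i,j,k)\big)u^ke_j.
\]
Reduce this vector modulo $M_{a-1}$, using the vectors $u^sv_{a-1,j}$ to eliminate the leading monomials of $M_{a-1}$ in increasing order. The remainder is a combination of the monomials $u^{c_a-d^i_a+k}e_j$ with $k\ge\chi_{ij}$ and $c_a-d^i_a+k<-d^j_{a-1}$, that is, with
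\begin{equation}\label{eq:eqs}
\chi_{ij}\le k<d^i_a-d^j_a-c_a(d^j).
\end{equation}
The condition is that all its coefficients vanish.

An elimination replaces a monomial by later ones, each multiplied by a variable whose height is the distance between the two monomials. So whatever the eliminations add to the coefficient indexed by $(j,k)$ is a combination of products of at least two variables, with total height $Nk+j-i$. We thus have one equation for each $(a,i,j,k)$ satisfying \eqref{eq:eqs}, and it has the form
\begin{equation}\label{eq:tri}
x_a(i,j,k)-x_{a-1}(i,j,k)=\text{a polynomial in variables of smaller height}.
\end{equation}
Both variables on the left are present. For $x_a$ this is clear, and for $x_{a-1}$ it follows from
\[
d^i_a-d^j_a-c_a(d^j)=d^i_{a-1}-d^j_{a-1}-c_a(d^i).
\]

Fix $(i,j,k)$, and regard the equation with index $a$ as the edge from $a-1$ to $a$ in a cycle of length $r$. Since $d^i\in\Sl_c$, there is an $a$ with $d^i_a=0$. For this $a$, condition \eqref{eq:eqs} fails. The edges that occur therefore form a forest, so the left sides of \eqref{eq:tri} are linearly independent. Different triples $(i,j,k)$ have disjoint sets of variables on the left.

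We can now solve the system in order of increasing height. At each height we meet an inhomogeneous linear system of full row rank, whatever was chosen before. So there are $p^D$ solutions, where $D$ is the number of variables minus the number of equations. Comparing \eqref{eq:vars} with \eqref{eq:eqs} gives the stated value of $D$.
\end{proof}

The initial data of an arbitrary $M\in X$ need not lie in $\Sl_c$. To be able to apply Lemma \ref{lem:cell}, we attach a flag to $M$ and move that flag into standard position.

For $M\in\widetilde X$ and $h\ge1$, let $W_{h,a}$ be the image of $u^hM_a\cap\OO^N$ in $\OO^N/u\OO^N=\FF_p^N$. List these subspaces as $W_1,W_2,\dots$, in the order of Definition \ref{def:A}. Call $i$ a \emph{pivot} of a subspace if some vector in it has its first nonzero coordinate in position $i$. Then $i$ is a pivot of $W_{h,a}$ if and only if $d^i_a\ge h$. In other words,
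\begin{equation}\label{eq:pivot}
i\text{ is a pivot of }W_n\iff\text{the $n$th letter of the word of $d^i$ is }1.
\end{equation}

A \emph{step} of a flag in $\FF_p^N$ is a pair $V\subsetneq V'$ of consecutive members, and its dimension is $\dim V'/V$. Let $\mathcal F_0$ be the flag $0\subset\FF_p^N$, with its one step labeled by the empty word. To obtain $\mathcal F_n$, take each step $V\subsetneq V'$ of $\mathcal F_{n-1}$, say with label $w$, and insert
\[
U=V+(V'\cap W_n).
\]
Label $V\subseteq U$ by $w1$ and $U\subseteq V'$ by $w0$, and discard steps of dimension $0$. Since $W_n=0$ for large $n$, the flags stabilize to a flag $\mathcal F(M)$. Its steps carry infinite binary labels, which increase lexicographically from the top of the flag to the bottom. The construction commutes with the action of $\GL_N(\OO)$.

Call a subspace \emph{standard} if it is spanned by $e_i,\dots,e_N$ for some $1\le i\le N+1$. Equivalently, its pivots form a final segment of $\{1,\dots,N\}$. Call a flag standard if all its members are.

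\begin{lem}\label{lem:flag}
Let $M\in\widetilde X$ have initial data $(d^1,\dots,d^N)$. Then $\mathcal F(M)$ is standard if and only if $d^1\preceq\cdots\preceq d^N$. In that case:
\begin{enumerate}
\item the step $V\subsetneq V'$ with $e_i\in V'\setminus V$ is labeled by the word of $d^i$;
\item $M\in X$ if and only if all $d^i$ lie in $\Sl_c$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the equivalence and (1) for $\mathcal F_n$ and the first $n$ letters of the words, by induction on $n$. The case $n=0$ is trivial. Each of the two conditions at stage $n$ implies the same condition at stage $n-1$. So we may assume that $\mathcal F_{n-1}$ is standard, and that its steps correspond to the intervals $I\subseteq\{1,\dots,N\}$ on which the first $n-1$ letters agree.

Consider the step $V\subsetneq V'$ belonging to $I$. The pivots of $V+(V'\cap W_n)$ are those of $V$, together with the pivots of $W_n$ in $I$. By \eqref{eq:pivot}, this subspace is standard exactly when the indices in $I$ with $n$th letter $1$ come after those with $n$th letter $0$. The new labels are then as claimed, and the induction is complete.

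For (2), note that $\bigcap_aM_a$ is larger than $\OO^N$ exactly when it meets $u^{-1}\OO^N\setminus\OO^N$. Since each $M_a$ contains $\OO^N$, this means that $W_1\cap\cdots\cap W_r\ne0$. By construction, that happens exactly when $\mathcal F_r$ has a step labeled $11\cdots1$. By (1), this says that some $d^i$ has no zero entry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The case $N=0$ is trivial, so let $N\ge1$. Every $M\in X$ can be moved by $\GL_N(\OO)$ to a tuple with a standard flag. By Lemma \ref{lem:flag}, the labels of $\mathcal F(M)$ are therefore words of elements of $\Sl_c$. For $|m|=N$, let $X_m$ be the set of $M\in X$ for which the step labeled by the word of $d$ has dimension $m_d$, for each $d\in\Sl_c$. These sets partition $X$ and are stable under $\GL_N(\OO)$.

The map $M\mapsto\mathcal F(M)$ sends $X_m$ equivariantly to a set of flags with fixed step dimensions. This set is a single orbit with $\qmul Nm_p$ elements, so all fibers have the same size. By Lemma \ref{lem:flag}, the fiber over the standard flag consists of all $M\in\widetilde X$ whose initial data is the weakly increasing list containing each $d$ exactly $m_d$ times.

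Apply Lemma \ref{lem:cell} to this list. Pairs $(i,j)$ with $d^i=d^j$ contribute $0$ to $D$. If $d^i\prec d^j$, then $i<j$, and the pairs $(i,j)$ and $(j,i)$ together contribute $A(d^i,d^j)-1$. Using
\[
\qmul Nm_p=p^{\sum_{d\prec d'}m_dm_{d'}}\qmul Nm_{1/p},
\]
we conclude that
\[
|X_m|=t^{-A[m]}\qmul Nm_t.
\]
By \eqref{eq:dim} and invariance, each element of $X_m$ contributes $y^{\sum_dm_dd}$ to the sum in Lemma \ref{lem:renorm}.

Proposition \ref{prop:lattice} now gives \eqref{eq:color} whenever the $y_a$ are positive and their product is the reciprocal of a prime. For fixed positive $y_1,\dots,y_{r-1}$, this covers infinitely many values of $y_r$. Both sides are Laurent polynomials, so \eqref{eq:color} holds identically.

Finally, setting every $y_a=q$ gives $t=q^r$ and $\kappa_N=q^{(r-1)\ell\binom N2}$, which proves \eqref{eq:main}.\qed

\section{Sum-to-product identities}\label{sec:limit}

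As $N$ grows, $r$ of the variables in \eqref{eq:main} grow with it. They belong to the slices $\varepsilon^1,\dots,\varepsilon^r\in\Sl_c$ given by
\[
\varepsilon^a_{a+k}=c_{a+1}+\cdots+c_{a+k},\qquad0\le k<r.
\]
The profile $c(\varepsilon^a)$ has $\ell$ in position $a$ and $0$ elsewhere. Let $\mathscr E$ be the set of these slices, and let $\mathbf 1_{\mathscr E}\in\ZZ^{\Sl_c}$ be its indicator vector.

\begin{lem}\label{lem:shift}
We have $A(d,\varepsilon^a)=\ell-c_a(d)$ for all $d\in\Sl_c$. Consequently, $Q_c(m+\mathbf 1_{\mathscr E})=Q_c(m)$ for all $m\in\ZZ^{\Sl_c}$.
\end{lem}

\begin{proof}
The first claim is clear for $d=\varepsilon^a$. Otherwise, put $s_k=\varepsilon^a_{a+k}-d_{a+k}$ for $0\le k<r$. Then $s_k-s_{k-1}=c_{a+k}(d)\ge0$, so $s_{r-1}-s_0=\ell-c_a(d)$. Also $s_0\le0$, and $s_{r-1}\ge0$ because $d$ has a zero entry. For $\delta\in\{0,1\}$, telescoping gives
\[
\sum_{k=0}^{r-1}\min\big(c_{a+k}(d),(s_k-\delta)_+\big)=(s_{r-1}-\delta)_+.
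\]
The order $\prec$ refines the entrywise order. So if $\varepsilon^a\prec d$, then $s_0<0$, and $A(d,\varepsilon^a)=1+s_{r-1}+(-s_0-1)$. If $d\prec\varepsilon^a$, then $s_{r-1}>0$, and $A(d,\varepsilon^a)=1-s_0+(s_{r-1}-1)$. Both values equal $\ell-c_a(d)$.

It follows that $A[m+\mathbf 1_{\mathscr E}]-A[m]=(r-1)\ell|m|+\ell\binom r2$. Since $\sum_a|\varepsilon^a|=\ell\binom r2$, the change in $Q_c$ is
\[
(r-1)\ell\Big(r|m|+\binom r2\Big)+\ell\binom r2-r\Big((r-1)\ell|m|+\ell\binom r2\Big)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:limit}
Let $c$ be any profile, and let $M=r+\ell$. Then
\[
\sum_m\frac{q^{Q_c(m)}}{\prod_{d\notin\mathscr E}(q^r;q^r)_{m_d}}
=\frac{(q^r;q^r)_\infty^r(q^M;q^M)_\infty^{r-1}}{(q)_\infty^r}\prod_{1\le i<j\le r}\theta(q^{j-i+c_i+\cdots+c_{j-1}};q^M),
\]
where the sum is over all $m\in\ZZ^{\Sl_c}$ with $|m|=0$ and with $m_d\ge0$ for $d\notin\mathscr E$.
\end{thm}

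\begin{proof}
By Theorem \ref{thm:main} and Lemma \ref{lem:shift},
\[
P_{rn,c}(q)=\sum_mq^{Q_c(m)}\qmul{rn}{m+n\mathbf 1_{\mathscr E}}_{q^r},
\]
summed over those $m$ in the statement whose entries are all at least $-n$. Each multinomial coefficient has constant term $1$ and nonnegative coefficients. Also, $P_{rn,c}(q)$ is coefficientwise at most $T_c(1,q)$ for every $n$. Hence $Q_c\ge0$ on the summation range, and it takes each value only finitely often there. We may therefore let $n\to\infty$ term by term. The multinomial coefficient tends to
\[
\frac{1}{(q^r;q^r)_\infty^{r-1}\prod_{d\notin\mathscr E}(q^r;q^r)_{m_d}},
\]
and Theorem \ref{thm:prod} finishes the proof.
\end{proof}

\section{The base of the multisums}

Both \eqref{eq:KR} and \eqref{eq:main} are formulas of the shape
\begin{equation}\label{eq:shape}
P_{N,c}(q)=\sum_{\substack{m\in\ZZ_{\ge0}^n\\|m|=N}}q^{\sum_i\beta_im_i+\sum_i\alpha_{ii}\binom{m_i}2+\sum_{i<j}\alpha_{ij}m_im_j}\qmul Nm_{q^s}\qquad(N\ge0),
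\end{equation}
with integers $\alpha_{ij}$ and $\beta_i$. The first has $s=1$ and the second has $s=r$. We show that the number of variables is forced, and that $s=1$ is usually impossible.

\begin{prop}\label{prop:base}
Suppose that \eqref{eq:shape} holds for some profile $c$ and some integer $s\ge1$. Then $n=\binom{r+\ell-1}{\ell}$, and every odd prime factor of $r$ divides $s$.
\end{prop}

\begin{proof}
Taking $N=1$ and $q=1$ gives $n=|\Sl_c|$, the number of profiles.

Suppose that an odd prime $\rho$ divides $r$ but not $s$. Take $N=\rho$, and let $q=\zeta$ be a primitive $\rho$th root of unity. The multinomial coefficient in \eqref{eq:shape} then vanishes unless some $m_i$ equals $\rho$. In that case the exponent is divisible by $\rho$. So $P_{\rho,c}(\zeta)=n$.

On the other hand, $\zeta^r=1$, so \eqref{eq:main} and the multinomial theorem give
\[
P_{\rho,c}(\zeta)=\Big(\sum_{d\in\Sl_c}\zeta^{|d|}\Big)^\rho.
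\]
We have $|d|\equiv\sum_aa\,(c_a(d)-c_a)\pmod r$. Up to a power of $\zeta$, the inner sum is therefore the coefficient of $x^\ell$ in
\[
\prod_{a=1}^r(1-\zeta^ax)^{-1}=(1-x^\rho)^{-r/\rho}.
\]
Its $\rho$th power counts the profiles whose $\rho$ consecutive blocks of length $r/\rho$ all have the same sum. The profile $(\ell,0,\dots,0)$ is not among them. Thus $P_{\rho,c}(\zeta)<n$, a contradiction.
\end{proof}

In particular, when $r$ is odd and squarefree, the base $q^r$ in Theorem \ref{thm:main} is the smallest possible.

\section{Questions}

\begin{enumerate}
\item Our proof of Theorem \ref{thm:main} is not bijective. The left side of \eqref{eq:main} is governed by a statistic resembling the major index, and the right side by one resembling the inversion number. Is there a Foata-type bijection between them?
\item Proposition \ref{prop:base} does not restrict the base when $r=4,8,16,\dots$. Which profiles of these ranks have a formula \eqref{eq:shape} with $s=1$?
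\item In \eqref{eq:KR} the exponent does not involve $N$, so the limit is a one-sided sum. The sum in Theorem \ref{thm:limit} is bilateral in $r-1$ directions. For which profiles is there a formula \eqref{eq:shape} with $s=r$ whose exponent omits one of the variables?
\end{enumerate}

\end{document}
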